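\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\tQ}{\widetilde Q}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Imm}{Imm}

\begin{document}

\title[Log-concavity of generalized $q$-Eulerian polynomials]
{Coefficientwise log-concavity of some generalized $q$-Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
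Lin's symmetrical identity for the restricted $q$-Eulerian numbers says that a
certain polynomial $F(t)$ with coefficients in $\Z[q]$ is palindromic. We show
that, in addition, $F(x)F(y)$ is a polynomial in $q$, $x+y$ and $xy$ with
nonnegative coefficients. Hence the sums in the identity are strongly
$q$-log-concave, with an extra factor that is the best possible one independent
of the degree. The same positivity holds for the $q$-Eulerian, $q$-derangement
and $q$-binomial-Eulerian polynomials, and, in the Schur basis, for their
symmetric function analogues. We also prove log-concavity at roots of unity.
These results settle two conjectures of Lin, Wang and Zeng.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sn_n$ be the symmetric group on $[n]:=\{1,\ldots,n\}$. For $\pi\in\Sn_n$,
put $\Des\pi:=\{i:\pi(i)>\pi(i+1)\}$ and $\maj\pi:=\sum_{i\in\Des\pi}i$. Let
$\exc\pi$, $\fix\pi$ and $\inv\pi$ count the indices with $\pi(i)>i$, the fixed
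points and the inversions of $\pi$. The \emph{Eulerian polynomial}
$\sum_{\pi}t^{\exc\pi}$ is refined by the \emph{$(q,r)$-Eulerian polynomial}
$$
A_n(t,r,q):=\sum_{\pi\in\Sn_n}t^{\exc\pi}r^{\fix\pi}q^{\maj\pi-\exc\pi}.
$$
Write $(q;q)_n:=(1-q)\cdots(1-q^n)$ and $e(z;q):=\sum_{n\ge0}z^n/(q;q)_n$, and let
$\qb nk$ be the $q$-binomial coefficient. Shareshian and Wachs~\cite{sw} proved that
\begin{equation}\label{eq:gf}
\sum_{n\ge0}A_n(t,r,q)\frac{z^n}{(q;q)_n}=\frac{(1-t)e(rz;q)}{e(tz;q)-te(z;q)}.
\end{equation}
The \emph{$q$-Eulerian} and \emph{$q$-derangement polynomials} are
$A_n(t,q):=A_n(t,1,q)$ and $D_n(t,q):=A_n(t,0,q)$, and the
\emph{$q$-binomial-Eulerian polynomials}~\cite{sw2} are
$$
\tA_n(t,q):=1+t\sum_{m=1}^n\qb nm A_m(t,q).
$$
The symmetrical Eulerian identity of Chung, Graham and Knuth~\cite{cgk} has a
$q$-analogue, due to Chung and Graham~\cite{cg} and to Han, Lin and
Zeng~\cite{hlz}, which states that $\tA_n(t,q)$ is palindromic in $t$.

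Chung and Graham also counted by descents the permutations with $\pi(j)=n$.
Lin~\cite{lin} introduced the $q$-analogue
$B_n^{(j)}(t,q)=\sum_kB^{(j)}_{n,k}(q)t^k$ of this count, the \emph{restricted
$q$-Eulerian polynomial}. It is zero for $n<j$, and
\begin{equation}\label{eq:restricted}
\sum_{n\ge j}B_n^{(j)}(t,q)\frac{z^{n-1}}{(q;q)_{n-1}}
=\frac{A_{j-1}(t,q)(qz)^{j-1}}{(q;q)_{j-1}}\cdot
\frac{(1-t)e(tz;q)}{e(tz;q)-te(z;q)}.
\end{equation}
The main theorem of~\cite{lin} is that, for $a,b\ge1$ and $j\ge2$,
\begin{equation}\label{eq:lin}
\sum_{k\ge1}\qb{a+b+1}{k-1}B^{(j)}_{k,a}(q)
=\sum_{k\ge1}\qb{a+b+1}{k-1}B^{(j)}_{k,b}(q).
\end{equation}
With $n=a+b$, the two sides are the coefficients of $t^a$ and $t^b$ in
$$
\tB_n^{(j)}(t,q):=\sum_{k\ge1}\qb{n+1}{k-1}B_k^{(j)}(t,q).
$$

Later work gives two strengthenings of~\eqref{eq:lin}, through the elementary
factorization in Lemma~\ref{le:factor}. First, $A_n(t,q)$ and $\tA_n(t,q)$ are
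$q$-$\gamma$-positive~\cite{lsw,lz,sw2}, so $\tB_n^{(j)}(t,q)$ is unimodal
coefficientwise in $q$. Second, by the theorem of Br\"and\'en and
Vecchi~\cite{bv} on Chow polynomials of totally nonnegative matrices, all these
polynomials are real-rooted for each real $q>0$. These two properties do not
imply log-concavity coefficientwise in $q$ (see Remark~\ref{re:example}). Lin,
Wang and Zeng~\cite[Conjectures~5.1 and~5.2]{lwz} conjectured that $\tA_n(t,q)$
is log-concave in this sense, and that $\tA_n(t,-1)$ is log-concave.

We prove a stronger property. Let $R$ be $\Q[q]$ or the ring $\Lambda$ of
symmetric functions over $\Q$. For $f,g\in R$, write $f\succeq g$ if $f-g$ has
nonnegative coefficients in the basis of powers of $q$ or of Schur functions,
respectively. We call $F(t)\in R[t]$ \emph{pair-positive} if
$$
F(x)F(y)=\sum_{a,b\ge0}c_{a,b}\,(xy)^a(x+y)^b
\qquad\text{with all }c_{a,b}\succeq0 .
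$$
For example, $\tA_2(t,q)=1+(2+q)t+t^2$ is pair-positive, the product being
$$
1+(2+q)(x+y)(1+xy)+(x+y)^2+(2+4q+q^2)xy+(xy)^2.
$$
Our main result contains~\eqref{eq:lin} and compares its sums for different
values of $a$.

\begin{theorem}\label{th:main}
Let $2\le j\le n+2$. Then $\tB_n^{(j)}(t,q)$ is pair-positive and has degree $n$
in $t$. Its coefficients $f_k\in\Z[q]$ satisfy $f_k=f_{n-k}$ and
\begin{equation}\label{eq:main}
f_kf_l\succeq\max\Bigl\{\frac{l+1}{k},\frac{n-k+1}{n-l}\Bigr\}f_{k-1}f_{l+1}
\qquad(1\le k\le l<n).
\end{equation}
For fixed $j,k,l$, no constant larger than $(l+1)/k$ is valid in~\eqref{eq:main}
for all $n$.
\end{theorem}

We deduce this from a result on the unrestricted polynomials, which also holds
for symmetric functions. Let $H(z):=\sum_{n\ge0}h_nz^n$ be the generating
function of the complete symmetric functions. As in~\cite{sw2}, let $Q^0_n(t)$,
$Q_n(t)$ and $\tQ_n(t)$ be the coefficients of $z^n$ in
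$$
\frac{1-t}{H(tz)-tH(z)},\qquad \frac{(1-t)H(z)}{H(tz)-tH(z)}
\qquad\text{and}\qquad\frac{(1-t)H(z)H(tz)}{H(tz)-tH(z)}.
$$
The coefficients of $Q_n(t)$ are the \emph{Eulerian quasisymmetric functions}
of~\cite{sw}.

\begin{theorem}\label{th:euler}
For $n\ge0$, each of the polynomials
$$
A_n(t,q),\quad \tA_n(t,q),\quad D_n(t,q),\quad Q_n(t),\quad \tQ_n(t),\quad Q^0_n(t)
$$
is pair-positive. Its coefficients $f_k$ with respect to $t$ satisfy
$kf_kf_l\succeq(l+1)f_{k-1}f_{l+1}$ for $1\le k\le l$.
\end{theorem}

Conjecture~5.1 of~\cite{lwz} is the inequality $f_k^2\succeq f_{k-1}f_{k+1}$ for
$\tA_n(t,q)$, so it follows. Conjecture~5.2 is the case $d=2$ of the next theorem.

\begin{theorem}\label{th:root}
Let $\zeta$ be a primitive $d$th root of unity, $d\ge2$, and let $n\ge1$ be
congruent to $0$ or $1$ modulo $d$. Then the coefficients $f_0,\ldots,f_n$ of
$\tA_n(t,\zeta)$ are positive integers, and $f_kf_l\ge f_{k-1}f_{l+1}$ for
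$1\le k\le l<n$.
\end{theorem}

Several ideas used below come from earlier work. Stanley~\cite{st2} studied a
polynomial $F$ through the symmetric function $\prod_iF(x_i)$, and the
two-variable case was applied to log-concavity in~\cite{llyz}. Superposing two
objects and switching components is a classical device, used for matchings by
Krattenthaler~\cite{kr}. For dimers on a cylinder it produces factors $x+y$ and
$xy$; see Pylyavskyy~\cite{py}. The use of Temperley--Lieb immanants to prove
Schur log-concavity is due to Lam, Postnikov and Pylyavskyy~\cite{lpp}. The new
point here is that the superposition argument survives the condition ``no two
consecutive descents'' which appears in the $\gamma$-coefficients.

In Section~\ref{sec:minors} we prove that certain sums of minors are
pair-positive. Section~\ref{sec:euler} contains the proofs of
Theorems~\ref{th:euler} and~\ref{th:root}. In Section~\ref{sec:restricted} we
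prove Theorem~\ref{th:main}, treat the other symmetrical identities
in~\cite{lin}, and state two stronger properties that we have not been able to
prove.

\section{Sums of minors over sparse sets}\label{sec:minors}

\subsection{Preliminaries}
In both rings $R$, the elements $f\succeq0$ are closed under sums and products.
Hence a product of pair-positive polynomials is pair-positive. The polynomial
$t$ and the constants $f\succeq0$ are pair-positive.

\begin{lemma}\label{le:pair}
Let $F(t)=\sum_kf_kt^k$ be pair-positive.
\begin{itemize}
\item[(i)] We have $kf_kf_l\succeq(l+1)f_{k-1}f_{l+1}\succeq0$ for $1\le k\le l$.
\item[(ii)] If $m\ge2\deg F$, then $G(t):=\sum_kf_kt^k(1+t)^{m-2k}$ is
pair-positive.
\end{itemize}
\end{lemma}

\begin{proof}
Write $F(x)F(y)=\sum c_{a,b}(xy)^a(x+y)^b$.

(i) A term with $2a+b=k+l$ contributes $\binom b{k-a}c_{a,b}$ to $f_kf_l$ and
$\binom b{k-a-1}c_{a,b}$ to $f_{k-1}f_{l+1}$, and the other terms contribute
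nothing. If $a\ge k$, the second binomial coefficient is zero. If $a<k$, the
ratio of the first to the second is $(l+1-a)/(k-a)\ge(l+1)/k$.

(ii) We may assume $F\ne0$. Let $h$ be the largest value of $a+b$ with
$c_{a,b}\ne0$. The coefficient of $x^h$ in $F(x)F(y)$ is
$\sum_{a+b=h}c_{a,b}y^a\ne0$, so $2h\le m$. Since
$G(t)=(1+t)^mF\bigl(t/(1+t)^2\bigr)$, we get
$$
G(x)G(y)=\sum c_{a,b}(xy)^a\bigl((x+y)(1+xy)+4xy\bigr)^b(1+x+y+xy)^{m-2a-2b},
$$
and all the exponents are nonnegative.
\end{proof}

Let $X$ be an $N\times N$ matrix. Place $2N$ points on a line: first one for each
row, in order, and then one for each column, in reverse order. A perfect matching
of these points is \emph{noncrossing} if it has no two arcs $\{a,c\}$ and
$\{b,d\}$ with $a<b<c<d$. To each noncrossing perfect matching $\tau$, Rhoades
and Skandera~\cite{rs} attach an integer polynomial $\Imm_\tau(X)$ in the entries
of $X$, called a \emph{Temperley--Lieb immanant}. We use only the three facts
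below. Part (i) is~\cite[Proposition~4.3]{rs}, part (ii) is the network
interpretation in~\cite[Section~3]{rs}, and part (iii)
combines~\cite[Theorem~1.5]{ha} with~\cite{rs2}. Parts (i) and (iii) are also
presented in~\cite[Section~2]{lpp}.

\begin{theorem}[Rhoades--Skandera, Haiman]\label{th:rs}\
\begin{itemize}
\item[(i)] Let $I,J\subseteq[N]$ have equal size and complements $\bar I,\bar J$.
Give the sign $+1$ to the rows in $I$ and the columns in $\bar J$, and the sign
$-1$ to the other points. Then
$$
\det X_{I,J}\cdot\det X_{\bar I,\bar J}=\sum_\tau\Imm_\tau(X),
$$
summed over those $\tau$ in which every arc joins points of opposite signs.
\item[(ii)] Take an acyclic weighted digraph drawn in a disc, with sources
$s_1,\ldots,s_N$ and sinks $t_N,\ldots,t_1$ in this order on the boundary. If
$X_{a,b}$ is the total weight of the paths from $s_a$ to $t_b$, then
$\Imm_\tau(X)$ is a polynomial in the edge weights with nonnegative coefficients.
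\item[(iii)] If $X=(h_{\mu_a-\nu_b})$ with $\mu_1\ge\cdots\ge\mu_N\ge0$ and
$\nu_1\ge\cdots\ge\nu_N\ge0$, where $h_k=0$ for $k<0$, then $\Imm_\tau(X)$ is a
nonnegative combination of Schur functions.
\end{itemize}
\end{theorem}

Let $n\ge1$. We call a matrix $M=(M_{i,j})_{0\le i,j\le n}$ over $R$
\emph{TL-positive} if $\Imm_\tau(X)\succeq0$ for all $\tau$ and all
$X=(M_{i_a,j_b})_{1\le a,b\le N}$ with $i_1\le\cdots\le i_N$ and
$j_1\le\cdots\le j_N$. Note that rows and columns may be repeated.

\begin{lemma}\label{le:matrices}
The matrices $\bigl(\qb ji\bigr)_{0\le i,j\le n}$ and $(h_{j-i})_{0\le i,j\le n}$
are TL-positive.
\end{lemma}

\begin{proof}
For the second matrix, apply Theorem~\ref{th:rs}(iii) with $\mu_a=n-i_a$ and
$\nu_b=n-j_b$.

For the first, take the lattice points $(u,v)$ with $0\le u\le v\le n$. Join them
by edges $(u,v)\to(u-1,v)$ of weight $1$ and $(u,v)\to(u,v+1)$ of weight $q^u$.
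The paths from $(i,i)$ to $(0,j)$ have total weight
$h_{j-i}(1,q,\ldots,q^i)=\qb ji$. Attach a new source $s_a$ to $(i_a,i_a)$ and a
new sink $t_b$ to $(0,j_b)$, using edges of weight $1$ drawn outside the
triangle. The indices are weakly increasing, so this can be done without
crossings and in the boundary order required by Theorem~\ref{th:rs}(ii).
\end{proof}

\subsection{A lemma on two-colorings}
A \emph{proper coloring} of a graph is a map $\sigma$ from its vertices to
$\{+1,-1\}$ that takes opposite values at the two ends of every edge.

\begin{lemma}\label{le:alternate}
Let $G$ be a graph on a finite linearly ordered set. Suppose that, for every
edge, the vertices lying strictly between its ends can be perfectly matched among
themselves by edges of $G$. Then, in any proper coloring, the vertices of each
connected component have alternating signs when read in increasing order.
\end{lemma}

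\begin{proof}
For a proper coloring $\sigma$ and a vertex $p$, put
$$
\ell_\sigma(p):=\tfrac12\sigma(p)+\sum_{u<p}\sigma(u).
$$
If $p<p'$ are joined by an edge, then the hypothesis gives
$$
\ell_\sigma(p')-\ell_\sigma(p)
=\tfrac12\bigl(\sigma(p)+\sigma(p')\bigr)+\sum_{p<u<p'}\sigma(u)=0.
$$
So $\ell_\sigma$ is constant on each component $K$. Reversing the signs on $K$
gives another proper coloring $\sigma'$, and $\ell_{\sigma'}$ is constant on $K$
as well. Therefore
$$
\tfrac12\bigl(\ell_\sigma(p)-\ell_{\sigma'}(p)\bigr)
=\tfrac12\sigma(p)+\sum_{u\in K,\ u<p}\sigma(u)
$$
does not depend on $p\in K$. Its values at two consecutive vertices $p<p'$ of $K$
differ by $\frac12(\sigma(p)+\sigma(p'))$. Hence $\sigma(p')=-\sigma(p)$.
\end{proof}

\subsection{Pair-positivity of the sums}
A set of integers is \emph{sparse} if no two of its elements are consecutive. For
$S\subseteq[n-1]$, let $\beta_M(S)$ be the minor of $M$ with rows $\{0\}\cup S$
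and columns $S\cup\{n\}$.

\begin{theorem}\label{th:sparse}
If $M$ is TL-positive and $E\subseteq[n-1]$, then
$$
\Gamma(t):=\sum_{S\subseteq E\ \mathrm{sparse}}\beta_M(S)\,t^{|S|}
$$
is pair-positive.
\end{theorem}

\begin{proof}
The product $\Gamma(x)\Gamma(y)$ is the sum of
$\beta_M(S)\beta_M(T)x^{|S|}y^{|T|}$ over all ordered pairs of sparse subsets of
$E$. We group the pairs by their multiset union. Fix a union
$V=\{v_1\le\cdots\le v_m\}$ that occurs, and let $P_V(x,y)$ be its contribution.
Among any three entries of $V$, two come from the same sparse set, so
\begin{equation}\label{eq:gap}
v_{i+2}-v_i\ge2\qquad(1\le i\le m-2).
\end{equation}
Let $\delta$ be the number of values that occur twice in $V$.

Let $X$ be the square matrix formed by the rows $0,0,v_1,\ldots,v_m$ and the
columns $v_1,\ldots,v_m,n,n$ of $M$. Name its $2m+4$ points, from left to right,
$$
o,\ o',\ p_1,\ldots,p_m,\ w,\ w',\ p'_m,\ldots,p'_1.
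$$
Thus $o,o'$ are the two rows $0$ and $w,w'$ are the two columns $n$, while $p_i$
and $p_i'$ are the row and the column belonging to $v_i$. Let $G$ be the graph on
these points with the edges
\begin{itemize}
\item $oo'$ and $ww'$;
\item $p_ip_i'$ for $1\le i\le m$;
\item $p_ip_{i+1}$ whenever $v_{i+1}-v_i\le1$.
\end{itemize}

A proper coloring $\sigma$ of $G$ splits $V$ into
$S_\sigma:=\{v_i:\sigma(p_i)=1\}$ and $T_\sigma:=\{v_i:\sigma(p_i)=-1\}$. By the
third kind of edge and~\eqref{eq:gap}, two entries of the same sign differ by at
least $2$. So $S_\sigma$ and $T_\sigma$ are sparse sets. Conversely, every pair
of sparse sets with union $V$ comes from exactly $2^{\delta+2}$ proper colorings.
Indeed, by~\eqref{eq:gap} a repeated value differs by at least $2$ from all other
values. Its two copies may therefore receive their opposite signs in either
order, and the same is true of $o,o'$ and of $w,w'$. All other signs are forced.

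Given $\sigma$, let $I$ be the set of rows of sign $+1$ and $J$ the set of
columns of sign $-1$. Then $\det X_{I,J}=\beta_M(S_\sigma)$ and
$\det X_{\bar I,\bar J}=\beta_M(T_\sigma)$, and $\sigma$ is the assignment of
signs in Theorem~\ref{th:rs}(i). Summing over $\sigma$, we obtain
\begin{equation}\label{eq:expand}
2^{\delta+2}P_V(x,y)=\sum_\tau\Imm_\tau(X)\,W_\tau(x,y).
\end{equation}
Here $W_\tau$ is the sum of $x^{|S_\sigma|}y^{|T_\sigma|}$ over the proper
colorings of the graph $G_\tau$ obtained by adding the arcs of $\tau$ to $G$.

The graph $G_\tau$ satisfies the hypothesis of Lemma~\ref{le:alternate}. No point
lies between the ends of $oo'$, $ww'$ or $p_ip_{i+1}$. The points between $p_i$
and $p_i'$ are matched by $ww'$ and the edges $p_hp_h'$ with $h>i$. The points
between the ends of an arc of $\tau$ are matched by $\tau$, since $\tau$ is
noncrossing.

If $G_\tau$ is not bipartite, then $W_\tau=0$. Otherwise each component $K$ has
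two proper colorings, and $W_\tau$ is a product with one factor for each $K$. The
points $p_1,\ldots,p_m$ form an interval of the line, so those that lie in $K$
alternate in sign, by Lemma~\ref{le:alternate}. The factor of $K$ is therefore
$2(xy)^c$ if $K$ contains $2c$ of these points, and $(xy)^c(x+y)$ if it contains
$2c+1$ of them. Since $\Imm_\tau(X)\succeq0$, the theorem follows
from~\eqref{eq:expand}.
\end{proof}

\section{Log-concavity of the $q$-binomial-Eulerian polynomials}\label{sec:euler}

\subsection{Proof of Theorem~\ref{th:euler}}
All six polynomials equal $1$ when $n=0$, and $D_1=Q_1^0=0$. Let $n\ge1$ and
$S=\{s_1<\cdots<s_k\}\subseteq[n-1]$, and put $s_0=0$ and $s_{k+1}=n$. For
$M=\bigl(\qb ji\bigr)$, taking common factors out of the rows and columns gives
\begin{equation}\label{eq:beta}
\beta_M(S)=(q;q)_n\det\Bigl(\frac1{(q;q)_{s_{b+1}-s_a}}\Bigr)_{0\le a,b\le k}
=\sum_{\pi\in\Sn_n,\ \Des\pi=S}q^{\inv\pi}.
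\end{equation}
Here entries with a negative subscript are zero, and the second equality
is~\cite[Example~2.2.5]{st}. For $M=(h_{j-i})$, the Jacobi--Trudi identity shows
that $\beta_M(S)$ is the ribbon Schur function that enumerates the words of
length $n$ with descent set $S$.

We now quote the known $\gamma$-expansions. With $M=\bigl(\qb ji\bigr)$, and with
all sums taken over sparse sets $S$, they read
\begin{align}
\tA_n(t,q)&=\sum_{S\subseteq\{1,\ldots,n-1\}}\beta_M(S)\,t^{|S|}(1+t)^{n-2|S|},
\label{eq:g1}\\
A_n(t,q)&=\sum_{S\subseteq\{1,\ldots,n-2\}}\beta_M(S)\,t^{|S|}(1+t)^{n-1-2|S|},
\label{eq:g2}\\
D_n(t,q)&=t\sum_{S\subseteq\{2,\ldots,n-2\}}\beta_M(S)\,t^{|S|}(1+t)^{n-2-2|S|}
\quad(n\ge2).\label{eq:g3}
\end{align}
With $M=(h_{j-i})$, the same right sides equal $\tQ_n(t)$, $Q_n(t)$ and
$Q_n^0(t)$. See~\cite[Corollary~3.2, Theorems~3.4, 4.4, 4.5 and Section~6]{sw2}.
The expansions of $Q_n$ and $Q_n^0$ are due to Gessel, and
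\eqref{eq:g2} and~\eqref{eq:g3} also appear in~\cite{lsw,lz}.

In each sum all the exponents of $1+t$ are nonnegative. So
Lemma~\ref{le:matrices}, Theorem~\ref{th:sparse} and Lemma~\ref{le:pair}(ii) show
that the six polynomials are pair-positive. The inequalities follow from
Lemma~\ref{le:pair}(i). \qed

\begin{remark}
The proof shows that the six sequences of $\gamma$-coefficients also satisfy the
inequalities of Theorem~\ref{th:euler}.
\end{remark}

\begin{remark}\label{re:example}
The polynomial $(1+t)^4+2(1+q^2)t(1+t)^2+2qt^2$ is $q$-$\gamma$-positive. It is
real-rooted for every $q>0$, because $1+2(1+q^2)u+2qu^2$ has two negative zeros.
Nevertheless $f_1^2-f_0f_2=26-2q+20q^2+4q^4$ has a negative coefficient.
\end{remark}

\subsection{An interpretation of $\tA_n(t,\zeta)$ and the proof of
Theorem~\ref{th:root}}
The polynomial $\tA_2(t,-1)=1+t+t^2$ is not pair-positive, so a different
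argument is needed here. From~\eqref{eq:gf} and the definition of $\tA_n(t,q)$ we
have
\begin{equation}\label{eq:gft}
\sum_{n\ge0}\tA_n(t,q)\frac{z^n}{(q;q)_n}
=\frac{(1-t)e(z;q)e(tz;q)}{e(tz;q)-te(z;q)}.
\end{equation}
Let $\zeta$ and $n$ be as in Theorem~\ref{th:root}, and write $n=dm+s$ with
$s\in\{0,1\}$. Put $N:=m+s$ and $d_1=\cdots=d_m:=d$, and put $d_N:=1$ if $s=1$.
We write $[k]_t:=1+t+\cdots+t^{k-1}$. The next lemma is a binomial counterpart of
the evaluations at roots of unity in~\cite{ssw}.

\begin{lemma}\label{le:root}
We have
\begin{equation}\label{eq:root}
\tA_n(t,\zeta)=\sum_{\sigma\in\Sn_N}t^{\exc\sigma}
\prod_{\sigma(i)\ne i}[d_i]_t\prod_{\sigma(i)=i}[d_i+1]_t .
\end{equation}
\end{lemma}

\begin{proof}
The series $\sum_k g_k(t,q)z^k/(q;q)_k$ with $g_k\in\Z[t,q]$ form a ring. Map it
to $\C(t)[[w]][\varepsilon]/(\varepsilon^2)$ by
$$
\sum_k g_k(t,q)\frac{z^k}{(q;q)_k}\longmapsto
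\sum_a\bigl(g_{da}(t,\zeta)+\varepsilon g_{da+1}(t,\zeta)\bigr)\frac{w^a}{a!}.
$$
Let $u\in\{0,1\}$ and $0\le v<d$. By the $q$-Lucas theorem~\cite{de}, the value
of $\qb{da+u}{db+v}$ at $q=\zeta$ is $\binom ab$ if $v\le u$, and $0$ otherwise.
Hence the map is a ring homomorphism. It sends $e(z;q)$ to $e^{w+\varepsilon}$
and $e(tz;q)$ to $e^{t^dw+t\varepsilon}$.

Put $Y:=[d+1]_tw+[2]_t\varepsilon$ and $Z:=[d]_tw+\varepsilon$. Then
$w+\varepsilon=Y-tZ$ and $t^dw+t\varepsilon=Y-Z$, so the image
of~\eqref{eq:gft} is
$$
e^Y\,\frac{1-t}{e^{tZ}-te^Z}=e^Y\sum_{k\ge0}D_k(t,1)\frac{Z^k}{k!}.
$$
The last equality comes from~\eqref{eq:gf} by setting $r=0$ and $z=(1-q)Z$ and
letting $q\to1$. By the Leibniz rule, the coefficient of $\varepsilon^sw^m/m!$ is
$$
\sum_{K\subseteq[N]}D_{|K|}(t,1)\prod_{i\in K}[d_i]_t\prod_{i\notin K}[d_i+1]_t .
$$
This is~\eqref{eq:root}, where $K$ is the set of points moved by $\sigma$.
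\end{proof}

Next we encode~\eqref{eq:root} by inversion sequences. For $q=1$, such an
encoding of the binomial-Eulerian polynomials was used by Haglund and
Zhang~\cite{hz}.

\begin{lemma}\label{le:walk}
The coefficient of $t^k$ in $\tA_n(t,\zeta)$ is the number of sequences
$(\xi_1,\ldots,\xi_{N+1})$ such that $\xi_1=0$, $\xi_{N+1}=k$ and
$$
\xi_i\in\tfrac1i\Z,\qquad 0\le\xi_{i+1}-\xi_i\le d_i\qquad(1\le i\le N).
$$
\end{lemma}

\begin{proof}
Replacing $\sigma$ by $\sigma^{-1}$, we may let $t$ count the indices with
$\sigma(i)<i$ in~\eqref{eq:root}. Apply Foata's fundamental
transformation~\cite[Section~1.3]{st}: start each cycle of $\sigma$ with its
largest element, arrange the cycles so that these elements increase, and erase
the parentheses. Call the resulting word $\pi_1\cdots\pi_N$, and put
$\pi_{N+1}:=N+1$ and $c_i:=|\{h<i:\pi_h>\pi_i\}|$. This gives a bijection from
$\Sn_N$ to the integer sequences $(c_1,\ldots,c_{N+1})$ with $0\le c_i<i$ and
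$c_{N+1}=0$.

We have $\sigma(\pi_i)<\pi_i$ if and only if $\pi_i>\pi_{i+1}$, that is,
$c_i<c_{i+1}$. Also, $\pi_i$ is a fixed point of $\sigma$ if and only if
$c_i=c_{i+1}=0$, and $N$ is a fixed point if and only if this happens for $i=N$.
Since $d_1=\cdots=d_{N-1}$, the weight of $\sigma$ is therefore
$\omega_1\cdots\omega_N$, where
$$
\omega_i=\begin{cases}
1+t+\cdots+t^{d_i},&\text{if $c_i=c_{i+1}=0$,}\\
t+\cdots+t^{d_i},&\text{if $c_i<c_{i+1}$,}\\
1+\cdots+t^{d_i-1},&\text{otherwise.}
\end{cases}
$$

Each $\xi_i\in\frac1i\Z$ can be written uniquely as $k_i-c_i/i$ with integers
$k_i$ and $0\le c_i<i$. The number $c_i/i-c_{i+1}/(i+1)$ lies strictly between
$-1$ and $1$. In the three cases above it is zero, negative and positive,
respectively. Thus $0\le\xi_{i+1}-\xi_i\le d_i$ holds exactly when
$t^{k_{i+1}-k_i}$ is a term of $\omega_i$. Expanding $\omega_1\cdots\omega_N$
proves the lemma.
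\end{proof}

For example, let $d=2$ and $n=4$. Then $\xi_2\in\{0,\frac12,1,\frac32,2\}$, and
$\xi_3$ is an integer between $\xi_2$ and $\xi_2+2$. This gives
$\tA_4(t,-1)=1+3t+5t^2+3t^3+t^4$.

\begin{proof}[{\bf Proof of Theorem~\ref{th:root}}]
Since $d_1+\cdots+d_N=n$, the sequences of integers in Lemma~\ref{le:walk}
already show that $f_k\ge1$ for $0\le k\le n$.

Let $L_i$ be the matrix with rows indexed by $\frac1i\Z$ and columns indexed by
$\frac1{i+1}\Z$ whose $(\xi,\eta)$ entry is $1$ if $0\le\eta-\xi\le d_i$, and $0$
otherwise. Suppose that $\xi<\xi'$, $\eta<\eta'$ and
$L_i(\xi,\eta')=L_i(\xi',\eta)=1$. Both $\eta-\xi$ and $\eta'-\xi'$ lie between
$\eta-\xi'$ and $\eta'-\xi$, so $L_i(\xi,\eta)=L_i(\xi',\eta')=1$. Hence all
$2\times2$ minors of $L_i$ are nonnegative. Each row has finite support, so by
the Cauchy--Binet formula the same holds for $L:=L_1\cdots L_N$.

By Lemma~\ref{le:walk} and invariance under integer translations,
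$L(u,v)=f_{v-u}$ for all integers $u,v$. The minor of $L$ with rows $0,1$ and
columns $k,l+1$ is $f_kf_l-f_{k-1}f_{l+1}$, which is thus nonnegative.
\end{proof}

\section{Inequalities for restricted $q$-Eulerian polynomials}
\label{sec:restricted}

\subsection{A factorization and the proof of Theorem~\ref{th:main}}

\begin{lemma}\label{le:factor}
For $2\le j\le n+2$,
$$
\tB_n^{(j)}(t,q)=q^{j-1}\qb{n+1}{j-1}A_{j-1}(t,q)\,\tA_{n+2-j}(t,q).
$$
For $j>n+2$, the polynomial $\tB_n^{(j)}(t,q)$ is zero.
\end{lemma}

\begin{proof}
Multiply~\eqref{eq:restricted} by $e(z;q)$. On the left, the coefficient of
$z^{n+1}/(q;q)_{n+1}$ is $\tB_n^{(j)}(t,q)$. On the right, the second factor
becomes the series~\eqref{eq:gft}. Comparing coefficients gives the result.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:main}}]
By~\eqref{eq:g1} and~\eqref{eq:g2}, the polynomials $A_{j-1}(t,q)$ and
$\tA_{n+2-j}(t,q)$ are palindromic of degrees $j-2$ and $n+2-j$. By
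Theorem~\ref{th:euler}, they are pair-positive. So Lemma~\ref{le:factor} shows
that $\tB_n^{(j)}(t,q)$ is pair-positive and palindromic of degree $n$.
Lemma~\ref{le:pair}(i) gives~\eqref{eq:main} with the constant $(l+1)/k$. Applied
to the indices $n-l\le n-k$, together with the symmetry, it gives the constant
$(n-k+1)/(n-l)$.

By~\eqref{eq:beta}, $\beta_M(S)$ is divisible by $q$ unless $S$ is empty. Hence
the coefficient of $q^{j-1}$, the lowest power of $q$ in $\tB_n^{(j)}(t,q)$, is
$(1+t)^n$. If $f_kf_l\succeq Cf_{k-1}f_{l+1}$, then comparing the coefficients of
$q^{2j-2}$ gives
\begin{equation}\label{eq:newton}
C\le\frac{\binom nk\binom nl}{\binom n{k-1}\binom n{l+1}}
=\frac{l+1}k\cdot\frac{n-k+1}{n-l}.
\end{equation}
The right side tends to $(l+1)/k$ as $n\to\infty$, which proves the last
assertion.
\end{proof}

\subsection{The other symmetrical identities}
Three more symmetrical identities, taken from~\cite{cg,hlz}, are considered
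in~\cite{lin}. Let $A_{k,a}(q)$ be the coefficient of $t^a$ in $A_k(t,q)$, and
let $A^{(j)}_{k,a}(q)$ be the coefficient of $t^ar^j$ in $A_k(t,r,q)$. The
identities say that, for $0<a<n$, the left sides below are unchanged when $a$ is
replaced by $n-a$:
\begin{align*}
\sum_{k\ge1}\qb nk A_{k,a-1}(q)&=[t^a]\,\tA_n(t,q),\\
\sum_{k\ge1}(-1)^{n-k}q^{\binom{n-k}2}\qb nk A_{k,a}(q)&=[t^a]\,D_n(t,q),\\
\sum_{k\ge1}\qb{n+j+1}k A^{(j)}_{k,a}(q)&=\qb{n+j+1}j\,[t^a]\,A_{n+1}(t,q).
\end{align*}
The first equality is the definition of $\tA_n(t,q)$. The second follows on
dividing~\eqref{eq:gf}, with $r=1$, by $e(z;q)$. The third follows on multiplying
the coefficient of $r^j$ in~\eqref{eq:gf} by $e(z;q)$. By Theorem~\ref{th:euler}
and palindromicity, each of the three right sides, as a sequence indexed by
$0\le a\le n$, satisfies~\eqref{eq:main}.

\begin{remark}
For each real $q>0$, the real-rootedness proved in~\cite{bv} has two further
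numerical consequences. By Newton's inequalities, the maximum of the two factors
in~\eqref{eq:main} can be replaced by their product, which is the upper
bound~\eqref{eq:newton}. Moreover, all minors of the Toeplitz matrix $(f_{v-u})$
are nonnegative, and not only those of order two. We have not been able to prove
or disprove either statement coefficientwise in $q$.
\end{remark}

\end{document}
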